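\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\oR}{\mathbb R}
\newcommand{\oZ}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\pk}{\mathfrak a}
\newcommand{\Os}{O^*}
\newcommand{\NP}{\mathsf{NP}}
\DeclareMathOperator{\gs}{gs}
\DeclareMathOperator{\dip}{dip}
\DeclareMathOperator{\qd}{quad}
\DeclareMathOperator{\bil}{bil}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{NP-hardness of ground states for $\pm J$ vector spin glasses on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
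We consider the Edwards--Anderson spin glass whose spins are unit vectors in $\oR^r$, with a coupling $+1$ or $-1$ on every bond of a square grid and no external field. For $r=1$ its ground state energy can be computed in polynomial time. We show that the problem is $\NP$-hard for every fixed $r\ge 2$, and so in particular for the two-dimensional XY and Heisenberg spin glasses. On a grid with $N$ sites it remains $\NP$-hard when an additive error $N^{1-\epsilon}$ is allowed, for any fixed $\epsilon>0$. Under the Exponential Time Hypothesis, the best error attainable in polynomial time is $N/(\log N)^{\Theta(1)}$. The main tool is a limit theorem with polynomial error bounds: widely separated antiferromagnetic bonds behave like interacting dipoles with amplitudes in $\oR^{r-1}$. We show that the positions of these dipoles can encode an arbitrary interaction matrix.
\end{abstract}

\noindent{\em Keywords:} spin glass, XY model, Heisenberg model, ground state, $\NP$-hardness, rank-constrained semidefinite program, potential kernel.

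\section{Introduction}

\subsection{Vector spin glasses}

A spin glass is a model of a magnet with competing interactions. In the model of Edwards and Anderson \cite{EA} one is given a graph, whose nodes and edges are called {\em sites} and {\em bonds}, and a {\em coupling} $J_{uv}$ for each bond $uv$. A {\em spin configuration} $p$ assigns a unit vector $p(u)\in\oR^r$ to each site $u$. The {\em ground state energy} is
\begin{equation}\label{eq:gs}
\gs_r(J)=\min_p\ -\sum_{uv}J_{uv}\,\la p(u),p(v)\ra .
\end{equation}
For $r=1,2,3$ one speaks of Ising, XY and Heisenberg spins, respectively.

The standard two-dimensional version is the {\em $\pm J$ model}, in which the graph is a square grid and every coupling is $+1$ (ferromagnetic) or $-1$ (antiferromagnetic). The grid has either {\em free} boundary conditions (it is the Cartesian product of two paths of equal length) or {\em periodic} ones (two cycles of equal length).

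\subsection{The ground state problem on the square lattice}

For Ising spins, planarity makes problem \eqref{eq:gs} tractable, by a reduction to minimum weight perfect matching.

\begin{theorem}[\cite{BMRU,Bar}]\label{thm:ising}
For planar graphs with rational couplings, $\gs_1(J)$ can be computed in polynomial time.
\end{theorem}

Barahona \cite{Bar} also proved that the Ising problem is $\NP$-hard on three-dimensional grids with couplings in $\{0,\pm1\}$, and on planar graphs with an external field.

Whether Theorem \ref{thm:ising} has an analogue for the $\pm J$ model with continuous spins has remained open. Numerical studies of the XY case rely on heuristics, such as the one of Weigel and Gingras \cite{WG06}, which calls the Ising algorithm as a subroutine. Weigel \cite[Section I]{W07} pointed out the lack of complexity results for continuous spins and suggested, by analogy with the Potts model, that the XY and Heisenberg cases are hard. Hardness of the XY case is asserted in a note in \cite{WG08}, but we know of no proof. We will study the following promise version of the problem.

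\begin{definition}\label{def:problem}
Fix an integer $r\ge1$ and $\epsilon\in(0,1)$. An instance of ${\rm GS}(r,\epsilon)$ consists of a square grid with $N$ sites, a coupling $\pm1$ for each of its bonds, and a rational number $E_0$. The task is to distinguish between
$$\gs_r(J)\le E_0-N^{1-\epsilon}\qquad\text{and}\qquad \gs_r(J)\ge E_0+N^{1-\epsilon}.$$
\end{definition}

As $|\gs_r(J)|\le 2N$, only a very rough estimate of the energy is required. Our main result is that ${\rm GS}(r,\epsilon)$ is nevertheless $\NP$-complete for every $r\ge2$ (Theorem \ref{thm:main}).

\subsection{Relation with rank-constrained semidefinite programs}

Passing to the Gram matrix of the spins turns \eqref{eq:gs} into the optimization of a linear function over the correlation matrices of rank at most $r$. Approximation algorithms based on dropping the rank constraint are analyzed in \cite{BOV}. When all couplings are $-1$, the problem is known as rank-$r$ max-cut. On {\em general} graphs it is $\NP$-hard for $r=3$ by a result of Kallaugher, Parekh, Thompson, Wang and Yirka \cite{KPTWY}, and APX-complete for every fixed $r$ by a result of Piddock \cite{Pid}. These are the closest earlier results. It is asked in \cite[Open Question 2]{KPTWY} what happens under restrictions on the weights or on the spatial geometry.

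The reductions in these papers attach gadgets to an arbitrary graph and tie them to a common reference direction, which does not preserve planarity. For $r=2$ one can stay within planar graphs, since gluing a triangle onto each edge encodes 3-colourability (compare the triangle gadgets in \cite{KPTWY}). In the $\pm J$ model, however, the graph is prescribed and no bond may be deleted or weakened. Since a local change of the couplings can tilt continuous spins far away, it is then unclear how to isolate one gadget from another.

\subsection{Relation with canting around impurity bonds}

Our reduction makes use of these long-range effects. It is known in the physics literature that a sufficiently strong antiferromagnetic bond in a ferromagnet tilts the surrounding spins in a dipolar pattern, and that such defects interact like dipoles. On the square lattice, the threshold for a single bond is reached exactly when it is as strong as the ferromagnetic bonds. See Villain \cite{Vil}, Parker and Saslow \cite{PS}, and Vannimenus, Kirkpatrick, Haldane and Jayaprakash \cite{VKHJ}.

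An isolated negative bond in the $\pm J$ model is therefore marginal, and widely separated negative bonds cause only small tilts. For a reduction we need a rigorous form of this picture, valid for the global minimum and with an error depending polynomially on the configuration of defects.

\subsection{Contributions and outline of the paper}

We prove that ${\rm GS}(r,\epsilon)$ is $\NP$-complete for all $r\ge2$ and $\epsilon\in(0,1)$, with free or periodic boundary conditions. Thus, unless $\mathsf P=\NP$, the Ising case is the only tractable one. With $k=r-1$, the proof relates four optimization problems:
$$\bil_k(C)\ \longrightarrow\ \qd_k(Z)\ \longrightarrow\ \dip_k(B)\ \longrightarrow\ \gs_r(J).$$
The first is a bilinear problem given by an arbitrary integer matrix $C$. The second and third describe quadrupoles and dipoles located at finite sets $Z$ and $B$ in the plane. At each arrow, the value on the right determines the value on the left up to a small error.

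Section \ref{sec:prelim} collects facts about grids and about the potential kernel of $\oZ^2$, and proves hardness of the bilinear problem. In Section \ref{sec:dip} we obtain the dipole model as a limit of the spin glass (Theorem \ref{thm:dip}). In Section \ref{sec:quad} we build quadrupoles from pairs of dipoles (Theorem \ref{thm:pairs}) and encode a matrix by quadrupoles arranged in rows and columns (Theorem \ref{thm:rows}). Section \ref{sec:main} contains the main theorem. In Section \ref{sec:last} we show that the error bound is close to optimal, and we derive consequences for higher dimensions and for quantum product states.

\section{Preliminaries}\label{sec:prelim}

Throughout, $r\ge 2$ is fixed and $k=r-1$. Constants in $O(\cdot)$ depend only on $r$. Several statements involve a {\em size parameter} $S\ge2$. There, $\Os(t)$ denotes a scalar or vector of norm at most $S^ct$, and an integer is called {\em large} if it is at least $S^c$, in both cases for a suitable constant $c$ depending only on $r$.

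\subsection{Preliminaries about grids}

We identify $\oR^2$ with $\mathbb C$, so that $u+1$ and $u+\mathrm i$ are the right and upper neighbours of $u\in\oZ^2$. We let $\Lambda_L$ be the grid on $\oZ^2\cap[-L,L]^2$. Bonds are oriented to the right or upwards. For a scalar or vector valued function $f$ and a bond $e$ from $u$ to $v$, set $\nabla f(e)=f(v)-f(u)$. For a set $U$ of sites, $\|\nabla f\|_U^2$ is the sum of $|\nabla f(e)|^2$ over the bonds with both ends in $U$.

Given couplings $J$, we define
$$\EE_J(f)=\sum_e J_e|\nabla f(e)|^2 .$$
Unit vectors satisfy $\la p(u),p(v)\ra=1-\frac12|p(u)-p(v)|^2$. Hence
\begin{equation}\label{eq:gsE}
\gs_r(J)=-\sum_eJ_e+\frac12\min_p\EE_J(p),
\end{equation}
where $p$ ranges over spin configurations. This minimum is nonpositive, as constant configurations show.

\subsection{Preliminaries about the potential kernel}

For a function $f$ on $\oZ^2$ let $\Delta f(u)=\sum_{v\sim u}(f(u)-f(v))$, and let $\mathbf 1_z$ be the indicator function of the site $z$. We use the following classical facts. See \cite[\S15]{Spi} for (i) and (ii), and \cite{FU,KS} for (iii).

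\begin{theorem}\label{thm:kernel}
There is a function $\pk:\oZ^2\to\oR$, the potential kernel, which is invariant under the symmetries of $\oZ^2$ fixing the origin and satisfies:
\begin{itemize}
\item[(i)] $\pk(0)=0$, $\pk(1)=1$ and $\Delta\pk=-4\cdot\mathbf 1_0$;
\item[(ii)] $\pk(n+n\mathrm i)=\frac4\pi\sum_{j=1}^n\frac1{2j-1}$ for $n\ge1$;
\item[(iii)] for some constants $c_0,c_1$ and all $z\ne0$,
$$\pk(z)=\frac2\pi\log|z|+c_0+c_1\frac{\re z^4}{|z|^6}+O(|z|^{-4}).$$
\end{itemize}
\end{theorem}

We set
$$g(u)=\tfrac12\big(\pk(u)-\pk(u-1)\big),\qquad g_a(u)=g(u-a),\qquad T(z)=g(z+1)-g(z),$$
and $\lambda=\|\nabla(g^2)\|^2_{\oZ^2}$. By Theorem \ref{thm:kernel} (i) and (ii),
\begin{equation}\label{eq:gvalues}
\Delta g=2(\mathbf 1_1-\mathbf 1_0),\qquad g(0)=-\tfrac12,\qquad g(1)=\tfrac12,\qquad g(\mathrm i)=\tfrac12-\tfrac2\pi .
\end{equation}

\begin{lemma}\label{lem:g}
The following assertions hold.
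\begin{itemize}
\item[(i)] $g(u)=O((1+|u|)^{-1})$, and $\nabla g(e)=O((1+|u|)^{-2})$ for each bond $e$ at $u$.
\item[(ii)] $T(0)=1$, and $T(z)=-\frac1\pi\re z^{-2}+O(|z|^{-4})$ for $z\ne0$.
\item[(iii)] $0<\lambda<\infty$ and $\|\nabla(g^2)\|^2_{\Lambda_\rho}=\lambda+O(\rho^{-4})$. The number $\lambda$ can be approximated within $\delta$ in time polynomial in $1/\delta$.
\item[(iv)] For $L\ge4$, $a\in\Lambda_{L/2}$ and $f:\Lambda_L\to\oR^r$, summing over the bonds of $\Lambda_L$,
$$\sum_e\nabla g_a(e)\,\nabla f(e)=2\big(f(a+1)-f(a)\big)+O(L^{-1}\max|f|).$$
\end{itemize}
\end{lemma}

\begin{proof}
The functions $g$ and $\nabla g$ are first and second differences of $\pk/2$. In particular, $T(z)=\frac12(\pk(z+1)-2\pk(z)+\pk(z-1))$. So (i) and (ii) follow by applying Taylor's formula to the explicit terms in Theorem \ref{thm:kernel} (iii), since the second horizontal derivative of $\log|z|$ is $-\re z^{-2}$.

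By (i), $\nabla(g^2)=O((1+|u|)^{-3})$ on the bonds at $u$. This gives $\lambda<\infty$ and the tail estimate, and $\lambda>0$ because $g(\mathrm i)^2\ne g(0)^2$. The values $\pk(x+y\mathrm i)$ with $0\le y\le x\le\rho+1$ can be found for successive $x$ from Theorem \ref{thm:kernel} (i), (ii) and symmetry. Each has the form $s+s'/\pi$ with rationals $s,s'$ of bit length polynomial in $\rho$. This proves (iii).

The sum in (iv) equals $\sum_{u\in\Lambda_L}f(u)\sum_{v\sim u,\,v\in\Lambda_L}(g_a(u)-g_a(v))$. The inner sum is $\Delta g_a(u)$, except at the $O(L)$ boundary sites, where it differs from $\Delta g_a(u)$ by $O(L^{-2})$. Now use \eqref{eq:gvalues}.
\end{proof}

\subsection{A bilinear problem over unit vectors}

For $C\in\oZ^{n\times n}$, let
$$\bil_k(C)=\max\Big\{\sum_{i,j=1}^nC_{ij}\la\sigma_i,\tau_j\ra\ :\ \sigma_i,\tau_j\text{ unit vectors in }\oR^k\Big\}.$$
Hardness of this problem is a consequence of \cite{Pid}. We give a short direct proof of the form we need. As in \cite{Pid}, triangles are used to fix the angles with reference vectors. The triangles we use, with two orthogonal vectors and a third one in their span, are a rational variant of the singular triangles in \cite[Section 4.1]{ELV}.

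\begin{lemma}\label{lem:bil}
Fix $k\ge1$. Given a square integer matrix $C$ and an integer $b$, both written in unary, it is $\NP$-hard to distinguish between $\bil_k(C)\ge b+1$ and $\bil_k(C)\le b-1$.
\end{lemma}

\begin{proof}
Given a graph $\Gamma=(V,E)$ with $M\ge1$ edges and an integer $\kappa$ with $1\le\kappa\le M$, it is $\NP$-hard to decide whether the maximum size $\mc(\Gamma)$ of a cut is at least $\kappa$ \cite{GJS}. Let $V_0$ be a set of $k-1$ new indices. Let $\mathcal P$ consist of the pairs in $V\cup V_0$ that meet $V_0$, each taken in one fixed order. For unit vectors $\sigma_i$ ($i\in V\cup V_0$) and $\sigma_{ij}$ ($ij\in\mathcal P$) in $\oR^k$, and an integer $\omega\ge1$, put
$$\Phi(\sigma)=\sum_{uv\in E}|\sigma_u-\sigma_v|^2-\omega\sum_{ij\in\mathcal P}|3\sigma_i+4\sigma_j-5\sigma_{ij}|^2 .$$
Assign the standard unit vectors $e_1,\dots,e_{k-1}$ to $V_0$, assign $\pm e_k$ to $V$ according to a maximum cut, and take $\sigma_{ij}=(3\sigma_i+4\sigma_j)/5$. This shows $\max\Phi\ge4\mc(\Gamma)$.

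At a maximizer we have $\Phi\ge0$, so $|3\sigma_i+4\sigma_j-5\sigma_{ij}|\le2\eta$ for $ij\in\mathcal P$, where $\eta=\sqrt{M/\omega}$. Hence $|3\sigma_i+4\sigma_j|$ is within $2\eta$ of $5$, and
$$24|\la\sigma_i,\sigma_j\ra|=\big||3\sigma_i+4\sigma_j|^2-25\big|\le24\eta .$$
If $\eta\le1/(2k)$, the Gram matrix of the vectors indexed by $V_0$ has all its eigenvalues at least $1/2$. These vectors then span a hyperplane $e^\perp$ with $|e|=1$, and the projection of each $\sigma_u$ ($u\in V$) onto it has length $O(\eta)$. Thus $\sigma_u=\pm e+O(\eta)$ and $\max\Phi\le4\mc(\Gamma)+O(M\eta)$. Taking for $\omega$ a suitable constant multiple of $M^3$, we get $\max\Phi\le4\mc(\Gamma)+1$.

Write $\Phi(\sigma)=\sum_{i,j=1}^nC'_{ij}\la\sigma_i,\sigma_j\ra$, where $n$ is the total number of vectors and $C'$ is a symmetric integer matrix. Let $\omega'=\sum_{i,j}|C'_{ij}|$ and $C=C'+\omega'I$. Since $C$ is positive semidefinite, the Cauchy--Schwarz inequality shows that $\bil_k(C)$ is attained with $\tau=\sigma$. So $\bil_k(C)=\max\Phi+\omega'n$, and we may take $b=4\kappa+\omega'n-1$.
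\end{proof}

\section{The dipole model}\label{sec:dip}

In this section we determine the ground state energy, to leading order, when the negative bonds are horizontal and far apart. The answer is given by the following model.

\begin{definition}
For a finite nonempty set $B\subseteq\oZ^2$ and vectors $y=(y_\beta)_{\beta\in B}$, let
$$F_B(y)=\frac\lambda4\sum_{\beta\in B}|y_\beta|^4+\frac2\pi\sum_{\beta\ne\beta'}\re\big((\beta-\beta')^{-2}\big)\la y_\beta,y_{\beta'}\ra,$$
where the last sum runs over ordered pairs. We let $\dip_k(B)$ be the minimum of $F_B(y)$ over all choices of $y_\beta\in\oR^k$.
\end{definition}

If $\eta=\max_\beta|y_\beta|$, then $F_B(y)\ge\frac\lambda4\eta^4-|B|^2\eta^2$. As $F_B(0)=0$, the minimum is attained and
\begin{equation}\label{eq:ybound}
|y_\beta|=O(|B|)\qquad\text{for every minimizer $y$ and all }\beta\in B.
\end{equation}

For the rest of this section, $B\subseteq\Lambda_S$, where $S$ is the size parameter, and $D$ is a large integer. We put
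$$L=D^5,\qquad\Lambda=\Lambda_L,\qquad A=\{D\beta:\beta\in B\},\qquad\rho=\lfloor D^{1/4}\rfloor .$$
The bonds $\{a,a+1\}$ with $a\in A$ receive the coupling $-1$, and all other bonds of $\Lambda$ receive $+1$. Writing $\|\cdot\|$ for $\|\cdot\|_\Lambda$, the corresponding quadratic form is
$$\EE(f)=\|\nabla f\|^2-2\sum_{a\in A}|f(a+1)-f(a)|^2 .$$
We have $|A|=\Os(1)$ and $A\subseteq\Lambda_{L/2}$. The boxes $U_a=a+\Lambda_\rho$ ($a\in A$) are pairwise disjoint subsets of $\Lambda$, and $U_a$ has distance at least $D/2$ from $A\setminus\{a\}$.

\subsection{An identity for the energy}

For vectors $x=(x_a)_{a\in A}$ we set
$$h_x=\sum_{a\in A}g_a\,x_a,\qquad I(x)=2\sum_{a\ne b}T(a-b)\la x_a,x_b\ra,$$
again summing over ordered pairs. If all $x_a$ are $\Os(D^{-1})$ and $y_\beta=Dx_{D\beta}$, then Lemma \ref{lem:g} (ii) gives
\begin{equation}\label{eq:scale}
\frac\lambda4\sum_a|x_a|^4-I(x)=D^{-4}F_B(y)+\Os(D^{-6}).
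\end{equation}
In the second identity below the terms $|x_a|^2$ cancel. This is the marginality of an isolated negative bond.

\begin{lemma}\label{lem:identity}
\begin{itemize}
\item[(i)] If $|x_a|\le2$ for all $a\in A$, then
$$\|\nabla h_x\|^2=2\sum_a|x_a|^2+I(x)+\Os(D^{-5}).$$
\item[(ii)] Let $p$ be a spin configuration on $\Lambda$, $x_a=p(a+1)-p(a)$ and $w=p-h_x$. Then
$$\EE(p)=\|\nabla w\|^2-I(x)+\Os(D^{-5}).$$
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:g} (iv), any $f$ with $\max|f|=\Os(1)$ satisfies
$$\sum_e\la\nabla h_x(e),\nabla f(e)\ra=2\sum_a\la x_a,f(a+1)-f(a)\ra+\Os(D^{-5}).$$
For $f=h_x$ we have $f(a+1)-f(a)=\sum_bT(a-b)x_b$, which gives (i). For $f=p$ the right-hand side is $2\sum_a|x_a|^2+\Os(D^{-5})$. Therefore
$$\|\nabla w\|^2=\|\nabla p\|^2-4\sum_a|x_a|^2+2\sum_a|x_a|^2+I(x)+\Os(D^{-5}),$$
which is (ii).
\end{proof}

\subsection{Lower and upper bounds}

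Let $p$ be a spin configuration on $\Lambda$ minimizing $\EE$, so that $\EE(p)\le0$, and let $x$ and $w$ be as in Lemma \ref{lem:identity} (ii). For $a\in A$ we define
$$c_a=\tfrac12\big(p(a)+p(a+1)\big),\qquad v_a=p-c_a-g_ax_a .$$
Then $\la c_a,x_a\ra=0$ and $|c_a|^2=1-\frac14|x_a|^2$, whence
\begin{equation}\label{eq:norm}
|p-v_a|^2=|c_a+g_ax_a|^2=1-\big(\tfrac14-g_a^2\big)|x_a|^2
\end{equation}
at every site. Moreover,
\begin{equation}\label{eq:v}
v_a(a)=0\qquad\text{and}\qquad\nabla v_a=\nabla w+\sum_{b\ne a}(\nabla g_b)\,x_b .
\end{equation}
Our first step is an a priori bound on the size of the tilts.

\begin{lemma}\label{lem:apriori}
We have $x_a=\Os(D^{-1})$ for all $a\in A$, and $\|\nabla w\|=\Os(D^{-2})$.
\end{lemma}

\begin{proof}
Let $\xi=\max_a|x_a|$. Then $I(x)=\Os(\xi^2D^{-2})$. Since $\EE(p)\le0$, Lemma \ref{lem:identity} (ii) yields
\begin{equation}\label{eq:w}
\|\nabla w\|=\Os(\xi D^{-1}+D^{-5/2}).
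\end{equation}
Applying \eqref{eq:v} to the bond $\{a,a+\mathrm i\}$ gives $|v_a(a+\mathrm i)|\le\|\nabla w\|+\Os(\xi D^{-2})$. As $|p|=1$, we have $1-|p-v_a|^2\le2|v_a|$. So \eqref{eq:norm} at the site $a+\mathrm i$ implies
$$\big(\tfrac14-g(\mathrm i)^2\big)|x_a|^2\le2|v_a(a+\mathrm i)| .$$
The constant on the left is positive by \eqref{eq:gvalues}. Hence $\xi^2=\Os(\xi D^{-1}+D^{-5/2})$, and so $\xi=\Os(D^{-1})$. The bound on $\|\nabla w\|$ now follows from \eqref{eq:w}.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $D^4\EE(p)\ge\dip_k(B)-\Os(D^{-1/2})$.
\end{lemma}

\begin{proof}
Fix $a\in A$. On each of the $O(\rho^2)$ bonds of $U_a$, \eqref{eq:v} and Lemma \ref{lem:apriori} give $\nabla v_a=\nabla w+\Os(D^{-3})$. Thus
\begin{equation}\label{eq:vw}
\|\nabla v_a\|_{U_a}\le\|\nabla w\|_{U_a}+\Os(\rho D^{-3})=\Os(D^{-2}).
\end{equation}
Since $v_a(a)=0$, it follows that $v_a=\Os(\rho D^{-2})$ on $U_a$. Expanding the equation $|c_a+g_ax_a+v_a|^2=1$ with the help of \eqref{eq:norm}, we obtain on $U_a$
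$$\big(\tfrac14-g_a^2\big)|x_a|^2=2\la c_a,v_a\ra+2g_a\la x_a,v_a\ra+|v_a|^2=2\la c_a,v_a\ra+\Os(\rho D^{-3}).$$
We take gradients on $U_a$ and use $|c_a|\le1$ and \eqref{eq:vw}. This gives
$$\tfrac12|x_a|^2\,\|\nabla(g_a^2)\|_{U_a}\le\|\nabla w\|_{U_a}+\Os(\rho^2D^{-3}).$$
Here $\rho^2D^{-3}\le D^{-5/2}$, and $\|\nabla(g_a^2)\|_{U_a}^2=\lambda+O(D^{-1})$ by Lemma \ref{lem:g} (iii). Squaring and using Lemma \ref{lem:apriori}, we find
$$\frac\lambda4|x_a|^4\le\|\nabla w\|_{U_a}^2+\Os(D^{-9/2}).$$
Now sum over the disjoint boxes $U_a$. With $y_\beta=Dx_{D\beta}\in\oR^r$, Lemma \ref{lem:identity} (ii) and \eqref{eq:scale} give
$$D^4\EE(p)\ge F_B(y)-\Os(D^{-1/2}).$$

It remains to pass from $\oR^r$ to $\oR^k$. As $\EE(p)\le0$, we have $\|\nabla p\|^2\le2\sum_a|x_a|^2=\Os(D^{-2})$. The sites $a$ and $a+1$ are joined to the origin by paths with $\Os(D)$ bonds, so $c_a-p(0)=\Os(D^{-1/2})$ by the Cauchy--Schwarz inequality. Since $\la c_a,x_a\ra=0$, this shows $\la y_\beta,p(0)\ra=\Os(D^{-1/2})$. Let $y'_\beta$ be the projection of $y_\beta$ onto the $k$-dimensional space $p(0)^\perp$. Then $\la y'_\beta,y'_{\beta'}\ra=\la y_\beta,y_{\beta'}\ra+\Os(D^{-1})$ for all $\beta,\beta'$. Therefore $F_B(y)=F_B(y')+\Os(D^{-1})\ge\dip_k(B)-\Os(D^{-1})$.
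\end{proof}

For the upper bound we exhibit a configuration that is also nearly constant on the boundary of $\Lambda$.

\begin{lemma}\label{lem:upper}
There is a spin configuration $\hat p$ on $\Lambda$ with
$$D^4\EE(\hat p)\le\dip_k(B)+\Os(D^{-1/2})$$
such that $\hat p(u)=(0,\dots,0,1)+\Os(L^{-1})$ at every boundary site $u$.
\end{lemma}

\begin{proof}
Let $y$ attain $\dip_k(B)$, and now put $x_{D\beta}=y_\beta/D\in\oR^k$ and $\varphi=h_x$. By \eqref{eq:ybound}, the vectors $x_a$ and the values of $\varphi$ are $\Os(D^{-1})$. Since $D$ is large, we may define
$$\hat p=(\varphi,\psi),\qquad\psi=\sqrt{1-|\varphi|^2}.$$
The claim about the boundary follows from Lemma \ref{lem:g} (i). We have $\EE(\hat p)\le\EE(\varphi)+\|\nabla\psi\|^2$, and we bound the two terms in turn.

Write $\varphi(a+1)-\varphi(a)=x_a+t_a$, where $t_a=\sum_{b\ne a}T(a-b)x_b$. Then $2\sum_a|x_a+t_a|^2\ge2\sum_a|x_a|^2+2I(x)$. By Lemma \ref{lem:identity} (i),
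\begin{equation}\label{eq:phi}
\EE(\varphi)\le-I(x)+\Os(D^{-5}).
\end{equation}

Next let $f=|\varphi|^2$. On $U_a$ we have $\varphi=g_ax_a+\Os(D^{-2})$ and thus $f=|x_a|^2g_a^2+\Os(D^{-3})$. Consequently,
$$\|\nabla f\|_{U_a}\le\sqrt\lambda\,|x_a|^2+\Os(\rho D^{-3}).$$
A bond contained in none of the boxes $U_a$ has $\ell_\infty$-distance $d\ge\rho$ from $A$, and on such a bond $\nabla f=\Os(D^{-2}d^{-3})$ by Lemma \ref{lem:g} (i). There are $\Os(d)$ bonds at distance $d$, so these bonds contribute $\Os(D^{-4}\rho^{-4})$ in total to $\|\nabla f\|^2$. Hence $\|\nabla f\|^2\le\lambda\sum_a|x_a|^4+\Os(D^{-9/2})$. On a bond $uv$ we have $\nabla\psi=-\nabla f/(\psi(u)+\psi(v))$, and $\psi=1+\Os(D^{-2})$. Therefore
$$\|\nabla\psi\|^2\le\frac\lambda4\sum_a|x_a|^4+\Os(D^{-9/2}).$$
Adding \eqref{eq:phi} and applying \eqref{eq:scale} finishes the proof.
\end{proof}

For an integer $m\ge1$, arrange $m\times m$ disjoint copies of $\Lambda$ into a square grid with $N=m^2(2L+1)^2$ sites. Each copy keeps its couplings. All remaining bonds, including the wrap-around bonds in the periodic case, receive the coupling $+1$. We denote the resulting couplings by $J(B,D,m)$.

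\begin{theorem}\label{thm:dip}
Let $B\subseteq\Lambda_S$ be nonempty, let $D$ be large and let $J=J(B,D,m)$. For free or periodic boundary conditions, and uniformly in $m$,
$$\frac{D^4}{m^2}\min_p\EE_J(p)=\dip_k(B)+\Os(D^{-1/2}).$$
\end{theorem}

\begin{proof}
The bonds outside the copies of $\Lambda$ contribute nonnegative terms to $\EE_J$, so Lemma \ref{lem:lower} gives the lower bound. For the upper bound, place $\hat p$ from Lemma \ref{lem:upper} on every copy. There are $O(m^2L)$ remaining bonds and each contributes $\Os(L^{-2})$, for a total of $\Os(m^2D^{-5})$.
\end{proof}

\section{The quadrupole model}\label{sec:quad}

We now pass to a model with unit vectors and with interactions that decay faster. Set $K(z)=\re z^{-4}$ for $z\ne0$.

\begin{definition}
For a finite nonempty set $Z\subseteq\frac12\oZ^2$ and unit vectors $s_z\in\oR^k$ ($z\in Z$), let
$$Q_Z(s)=\sum_{\{z,z'\}}K(z-z')\la s_z,s_{z'}\ra,$$
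where the sum runs over unordered pairs of distinct points of $Z$. We let $\qd_k(Z)$ be the maximum of $Q_Z(s)$.
\end{definition}

\subsection{Pairs of dipoles}

Two horizontally adjacent dipoles prefer opposite amplitudes of a definite length. Seen from far away, such a pair acts as a single quadrupole. We put
$$\mu=\frac4{\pi\lambda},\qquad\theta=\frac{\lambda\mu^2}2=\frac{2\mu}\pi=\frac8{\pi^2\lambda}.$$

\begin{theorem}\label{thm:pairs}
Let $Z\subseteq\frac12\oZ^2$ with $1\le|Z|\le S$, let $R$ be a large even integer and let $B=\{Rz,\,Rz+1:z\in Z\}$. Then
$$\dip_k(B)=-\theta\big(|Z|+12R^{-4}\qd_k(Z)\big)+\Os(R^{-6}).$$
\end{theorem}

\begin{proof}
Write $y_{Rz}=v_z+u_z$ and $y_{Rz+1}=v_z-u_z$. By \eqref{eq:ybound} we may assume that all $u_z$ and $v_z$ are $\Os(1)$. The terms of $F_B$ involving only the pair at $z$ add up to
\begin{align*}
&\frac\lambda4\big(|v_z+u_z|^4+|v_z-u_z|^4\big)+\frac4\pi\big(|v_z|^2-|u_z|^2\big)\\
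&\qquad\ge\frac\lambda2|u_z|^4+\frac4\pi\big(|v_z|^2-|u_z|^2\big)
=-\theta+\frac\lambda2\big(|u_z|^2-\mu\big)^2+\frac4\pi|v_z|^2,
\end{align*}
with equality when $v_z=0$.

Now take $z\ne z'$, and put $\zeta=R(z-z')$ and $K_2(\zeta)=\re\zeta^{-2}$. Note that $|\zeta|\ge R/2$. In the interaction between the two pairs, the coefficient of $\la u_z,u_{z'}\ra$ is
$$\frac4\pi\big(2K_2(\zeta)-K_2(\zeta+1)-K_2(\zeta-1)\big)=-\frac{24}\pi R^{-4}K(z-z')+O(R^{-6}).$$
The coefficients of $\la u_z,v_{z'}\ra$ and $\la v_z,u_{z'}\ra$ are $\pm\frac4\pi(K_2(\zeta-1)-K_2(\zeta+1))=O(R^{-3})$. The coefficient of $\la v_z,v_{z'}\ra$ is $O(R^{-2})$.

Write $u_z=|u_z|s_z$ with $|s_z|=1$, and let $\eta=\max_z\big||u_z|-\sqrt\mu\big|$ and $\nu=\max_z|v_z|$. Then $\la u_z,u_{z'}\ra=\mu\la s_z,s_{z'}\ra+\Os(\eta)$ and $\sum_z(|u_z|^2-\mu)^2\ge\mu\eta^2$. As $24\mu/\pi=12\theta$, we obtain
\begin{align*}
F_B(y)\ge{}&-\theta\big(|Z|+12R^{-4}Q_Z(s)\big)+\frac{\lambda\mu}2\eta^2+\frac4\pi\nu^2\\
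&-\Os\big(R^{-6}+R^{-4}\eta+R^{-3}\nu+R^{-2}\nu^2\big).
\end{align*}
Since $R$ is large, the term $\Os(R^{-2}\nu^2)$ is at most $\frac2\pi\nu^2$. Completing the squares in $\eta$ and $\nu$ then gives the lower bound on $\dip_k(B)$. For the upper bound take $v_z=0$ and $u_z=\sqrt\mu\,s_z$, where $s$ attains $\qd_k(Z)$.
\end{proof}

\subsection{Rows and columns}

The kernel $K$ is positive on both coordinate axes. Quadrupoles on a horizontal or vertical line therefore tend to align, and the line can represent a single unit vector. We let rows and columns cross through wide gaps in the rows, where they hardly interact. A few additional points near each crossing then produce the desired coupling.

Let $C\in\oZ^{n\times n}$ and take the size parameter $S=1+n+\max_{i,j}|C_{ij}|$. Let $q$ be a large integer, and set $G=q^2$ and $\ell=G^2$. For $i,j\in[n]=\{1,\dots,n\}$ define
\begin{align*}
X_i&=\{(x,i\ell):x\in\oZ,\ 0\le x\le(n+1)\ell,\ |x-j'\ell|\ge G\text{ for all }j'\in[n]\},\\
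Y_j&=\{(j\ell,y):y\in\oZ,\ 0\le y\le(n+1)\ell\},\\
W_{ij}&=\begin{cases}
\{(j\ell,\,i\ell+t-\frac12):t=1,\dots,qC_{ij}\}&\text{if }C_{ij}\ge0,\\
\{(j\ell,\,i\ell+G+t-\frac12):t=1,\dots,4q|C_{ij}|\}&\text{if }C_{ij}<0.
\end{cases}
\end{align*}
The sets $X_i$ are the {\em rows} and the sets $Y_j\cup\bigcup_iW_{ij}$ are the {\em columns}. We refer to both as {\em lines}. The $2n$ lines are pairwise disjoint, and their union $Z=Z(C,q)$ has $\Os(\ell)$ points.

Let $s=(s_z)_{z\in Z}$ be unit vectors in $\oR^k$. Summing over the unordered pairs $\{z,z'\}$ that lie in a common line, we put
$$Q_0=\sum K(z-z'),\qquad\DD=\sum K(z-z')\,|s_z-s_{z'}|^2 .$$
All terms in these sums are nonnegative, and these pairs contribute exactly $Q_0-\DD/2$ to $Q_Z(s)$. The number $Q_0$ is rational and does not depend on $s$.

\begin{lemma}\label{lem:osc}
If $z$ and $z'$ lie in a common line, then $|s_z-s_{z'}|=\Os(G\sqrt\DD)$.
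\end{lemma}

\begin{proof}
Suppose that $z$ and $z'$ are joined within the line by $d$ consecutive steps of length at most 1. Each step has $K\ge1$, so by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:steps}
|s_z-s_{z'}|\le\sqrt{d\,\DD}.
\end{equation}
Since $d=\Os(G^2)$, this settles the columns and the parts of a row between its gaps. For a gap, consider the $G$ nearest points of the row on each side. They form $G^2$ pairs across the gap, each with $K\ge(4G)^{-4}$. One of these pairs therefore satisfies $|s_z-s_{z'}|^2\le256G^2\DD$. A row has $n$ gaps, so the triangle inequality finishes the proof.
\end{proof}

Let $\sigma_i$ be the vector at the leftmost point of row $i$, and let $\tau_j$ be the vector at the lowest point of column $j$.

\begin{lemma}\label{lem:cross}
The pairs with one point in row $i$ and the other in column $j$ contribute
$$\tfrac23\,qG^{-3}C_{ij}\la\sigma_i,\tau_j\ra+\Os\big(G^{-3}+G^{-3/2}\sqrt\DD\big)$$
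to $Q_Z(s)$.
\end{lemma}

\begin{proof}
Move the origin to the crossing $(j\ell,i\ell)$. The row then consists of points $(x,0)$ with $|x|\ge G$, and it contains all integer points of this form with $|x|\le\ell/2$. The set $Y_j$ contains all integer points $(0,y)$ with $|y|\le\ell$. The coefficient of the pair $(x,0),(0,y)$ is $K(x,y)=\re(x+\mathrm iy)^{-4}$, which is even in each variable. We will compare sums with integrals, using that $|K(z)|\le|z|^{-4}$ and that the partial derivatives of $K$ are $O(|z|^{-5})$.

We first treat the pairs in $X_i\times Y_j$. For $x\ne0$ we have $\int_\oR(x+\mathrm iy)^{-4}dy=0$, and thus $\sum_{y\in\oZ}K(x,y)=O(|x|^{-4})$. Restricting the sum to $Y_j$ changes it by $O(\ell^{-3})$. Hence
$$\sum_{(x,0)\in X_i}\Big|\sum_{(0,y)\in Y_j}K(x,y)\Big|=\Os(G^{-3}+\ell^{-2})=\Os(G^{-3}).$$
So these pairs would contribute $\Os(G^{-3})$ if each $s_{(0,y)}$ were replaced by $s_{(0,0)}$. By \eqref{eq:steps}, this replacement causes an error of at most
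$$\sqrt\DD\sum_{|x|\ge G}\ \sum_{y\in\oZ}\frac{|y|^{1/2}}{(x^2+y^2)^2}=O\Big(\sqrt\DD\sum_{|x|\ge G}|x|^{-5/2}\Big)=O\big(G^{-3/2}\sqrt\DD\big).$$

We turn to the pairs in $X_i\times W_{ij}$. For any real $y$,
$$\sum_{(x,0)\in X_i}K(x,y)=2\int_G^\infty K(x,y)\,dx+O(G^{-4})=\frac23\re(G+\mathrm iy)^{-3}+O(G^{-4}).$$
Let $(0,y)\in W_{ij}$. If $C_{ij}>0$, then $y=\Os(q)$ and this sum is $\frac23G^{-3}+\Os(qG^{-4})$. If $C_{ij}<0$, then $y=G+\Os(q)$ and the sum is $-\frac16G^{-3}+\Os(qG^{-4})$, because $\re(1+\mathrm i)^{-3}=-\frac14$. By the choice of $|W_{ij}|$, in all cases the coefficients of the pairs in $X_i\times W_{ij}$ add up to
$$\tfrac23\,qG^{-3}C_{ij}+\Os(q^2G^{-4})=\tfrac23\,qG^{-3}C_{ij}+\Os(G^{-3}).$$
Their absolute values add up to $\Os(qG^{-3})$. By Lemma \ref{lem:osc}, replacing the inner product of each of these pairs by $\la\sigma_i,\tau_j\ra$ thus causes a total error of $\Os(qG^{-2}\sqrt\DD)=\Os(G^{-3/2}\sqrt\DD)$.
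\end{proof}

\begin{theorem}\label{thm:rows}
For large $q$, the set $Z=Z(C,q)$ satisfies
$$\qd_k(Z)=Q_0+\tfrac23\,q^{-5}\bil_k(C)+\Os(q^{-6}).$$
\end{theorem}

\begin{proof}
Points in two different rows, or in two different columns, are at distance at least $\ell$. All such pairs together contribute $\Os(\ell^2\cdot\ell^{-4})=\Os(G^{-4})$. By Lemma \ref{lem:cross} and $G=q^2$, every $s$ therefore satisfies
$$Q_Z(s)=Q_0-\tfrac12\DD+\tfrac23\,q^{-5}\sum_{i,j}C_{ij}\la\sigma_i,\tau_j\ra+\Os\big(q^{-6}+q^{-3}\sqrt\DD\big).$$
Completing the square in $\sqrt\DD$ gives the upper bound. For the lower bound, let $\sigma,\tau$ attain $\bil_k(C)$ and take $s$ constant on each line, so that $\DD=0$.
\end{proof}

\section{Hardness of the ground state problem}\label{sec:main}

The three limit theorems combine into our main result.

\begin{theorem}\label{thm:main}
For every $r\ge2$ and $\epsilon\in(0,1)$, the promise problem ${\rm GS}(r,\epsilon)$ is $\NP$-complete, both for free and for periodic boundary conditions. For some $\delta=\delta(r,\epsilon)>0$, it remains so when the negative bonds are all horizontal and have midpoints at mutual distance at least $N^\delta$.
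\end{theorem}

We first carry out the reduction with the number of copies left unspecified, since a different choice will be made in Section \ref{sec:last}.

\begin{proposition}\label{prop:reduction}
From an instance $(C,b)$ as in Lemma \ref{lem:bil} one can compute in polynomial time a set $B\subseteq\oZ^2$ and a polynomially bounded integer $D\ge2$ with the following property. Given $m\ge1$, one can compute in polynomial time a rational $E_0$ such that the couplings $J=J(B,D,m)$, on $N=m^2(2D^5+1)^2$ sites, satisfy
\begin{align*}
\bil_k(C)\ge b+1\ &\Longrightarrow\ \gs_r(J)\le E_0-ND^{-24},\\
\bil_k(C)\le b-1\ &\Longrightarrow\ \gs_r(J)\ge E_0+ND^{-24}.
\end{align*}
\end{proposition}

\begin{proof}
We choose $q$, $R$ and $D$ in this order. First take $q$ so that Theorem \ref{thm:rows} holds for $Z=Z(C,q)$ with error at most $\frac16\cdot\frac23q^{-5}$. Next take $R$ so that Theorem \ref{thm:pairs} holds for $Z$ with error at most $\frac16\cdot8\theta R^{-4}q^{-5}$, and let $B$ be the set defined there. Finally take $D$ so that Theorem \ref{thm:dip} holds for $B$ with this same error bound, and so that $D\ge\max\{q,R,9/\theta\}$. The three size parameters may be taken to be
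$$1+n+\max_{i,j}|C_{ij}|,\qquad|Z|,\qquad R(n+1)q^4+1 .$$
Hence $q$, $R$ and $D$ can all be chosen polynomially bounded.

Define the rational numbers
$$\gamma=8D^{-4}R^{-4}q^{-5},\qquad\alpha=D^{-4}\big(|Z|+12R^{-4}Q_0\big)+\gamma b .$$
Substituting Theorems \ref{thm:rows} and \ref{thm:pairs} into Theorem \ref{thm:dip} gives
$$m^{-2}\min_p\EE_J(p)=-\theta\alpha-\theta\gamma\big(\bil_k(C)-b+\eta\big)\qquad\text{for some }|\eta|\le\tfrac12 .$$
Let $E_1=-\sum_eJ_e-\frac12m^2\theta\alpha$. By \eqref{eq:gsE}, we have $\gs_r(J)\le E_1-\frac14m^2\theta\gamma$ in the first case of the statement, and $\gs_r(J)\ge E_1+\frac14m^2\theta\gamma$ in the second.

The ratio $|\alpha|/\gamma$ is polynomially bounded. So it suffices to approximate $\theta=8/(\pi^2\lambda)$ to inverse polynomial precision, using Lemma \ref{lem:g} (iii), in order to find a rational $E_0$ with $|E_0-E_1|\le\frac18m^2\theta\gamma$. The remaining margin is at least
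$$\tfrac18m^2\theta\gamma\ge\theta m^2D^{-13}\ge9m^2D^{-14}\ge ND^{-24},$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The spins of a ground state can be approximated within $N^{-2}$ by rational unit vectors of bit length $O(\log N)$, for instance by stereographic projection. This changes the energy by $O(1/N)$, so the problem lies in $\NP$.

For hardness, apply Lemma \ref{lem:bil} and Proposition \ref{prop:reduction} with $m=D^{\lceil12/\epsilon\rceil}$. Then $N^\epsilon\ge D^{24}$ and so $ND^{-24}\ge N^{1-\epsilon}$. Moreover, $N\le D^{1/\delta}$ for some constant $\delta>0$. Thus the grid has polynomial size. Its negative bonds are horizontal, and their midpoints are at mutual distance at least $D\ge N^\delta$.
\end{proof}

\section{Approximation bounds and related models}\label{sec:last}

The error $N^{1-\epsilon}$ in Theorem \ref{thm:main} cannot be replaced by a constant fraction of $N$, unless $\mathsf P=\NP$. This follows from the standard method of cutting a planar graph into narrow pieces, see \cite{Bak,BBT}. In the other direction we use the Exponential Time Hypothesis \cite{IP}, by which 3-SAT with $n$ variables cannot be solved in time $2^{o(n)}$.

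\begin{theorem}
Fix $r\ge2$ and consider the $\pm J$ model on a square grid with $N$ sites.
\begin{itemize}
\item[(i)] The value $\gs_r(J)$ can be approximated within $O(N\log\log N/\log N)$ in polynomial time.
\item[(ii)] Under the Exponential Time Hypothesis, there is a constant $c$ such that $\gs_r(J)$ cannot be approximated within $N/(\log N)^c$ in polynomial time.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $t$ be an integer with $2\le t\le\sqrt N$. Deleting $O(N/t)$ bonds cuts the grid into strips of width at most $t$ with free boundary conditions. Restrict the spins to a set of $t^{O(1)}$ rational unit vectors that comes within $1/t$ of every point of the sphere. Each of these two changes affects the optimum by $O(N/t)$. Dynamic programming along the strips solves the resulting problem in time $t^{O(t)}N^{O(1)}$. Now take $t$ of order $\log N/\log\log N$.

(ii) Given a 3-SAT formula with $n$ variables, and thus $O(n^3)$ distinct clauses, Lemma \ref{lem:bil} and Proposition \ref{prop:reduction} produce $B$ and $D\le n^{O(1)}$. Take $m=2^{\lceil\sqrt n\rceil}$. Then $N=2^{O(\sqrt n)}$ and $\log N\ge\sqrt n$, so $ND^{-24}>N/(\log N)^c$ for a suitable constant $c$. A polynomial time algorithm with this accuracy would decide the formula in time $2^{O(\sqrt n)}$.
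\end{proof}

Hardness carries over to all higher dimensions.

\begin{corollary}
Fix $r\ge2$, $d\ge2$ and $\epsilon\in(0,1)$. For the $d$-dimensional cubic grid with $N$ sites and couplings $\pm1$, it is $\NP$-hard to approximate $\gs_r(J)$ with error less than $N^{1-\epsilon}$.
\end{corollary}

\begin{proof}
Given an instance $J$ on an $n\times n$ grid, copy it onto the $n^{d-2}$ parallel layers of the $d$-dimensional grid of side $n$, and give the $M$ remaining bonds the coupling $+1$. Repeating a ground state of $J$ in all layers is optimal, so the new ground state energy is $n^{d-2}\gs_r(J)-M$. It remains to note that $n^{d-2}(n^2)^{1-\epsilon}\ge(n^d)^{1-\epsilon}$.
\end{proof}

The next corollary answers the question in \cite{KPTWY} about weights and spatial geometry for the Heisenberg and XY interactions on the square lattice. Here $\mathsf X_u,\mathsf Y_u,\mathsf Z_u$ are the Pauli matrices acting on a qubit at site $u$.

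\begin{corollary}
Fix $\epsilon\in(0,1)$. For a square grid of $N$ qubits with couplings $\pm1$, it is $\NP$-hard to approximate the minimum energy of a product state with error less than $N^{1-\epsilon}$, for either of the Hamiltonians
$$-\sum_{uv}J_{uv}(\mathsf X_u\mathsf X_v+\mathsf Y_u\mathsf Y_v+\mathsf Z_u\mathsf Z_v),\qquad-\sum_{uv}J_{uv}(\mathsf X_u\mathsf X_v+\mathsf Y_u\mathsf Y_v).$$
\end{corollary}

\begin{proof}
In terms of Bloch vectors the first minimum is $\gs_3(J)$. The second is the minimum in \eqref{eq:gs} taken over vectors in the unit disc of $\oR^2$. The objective is affine in each vector, so this minimum equals $\gs_2(J)$.
\end{proof}

All these results concern the worst case, and the polynomials in the reduction have very large degree. The complexity for independent random couplings remains open. It would also be interesting to treat the $\pm J$ model on the triangular and hexagonal lattices. The cancellation in Lemma \ref{lem:identity} reflects the fact that adjacent sites of $\oZ^2$ have effective resistance exactly $1/2$. On those two lattices the resistance is $1/3$ and $2/3$, respectively, so a different defect would be needed.

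\begin{thebibliography}{99}

\bibitem{Bak} B.S. Baker. Approximation algorithms for NP-complete problems on planar graphs. {\em J. ACM} 41 (1994), 153--180.

\bibitem{BBT} N. Bansal, S. Bravyi and B.M. Terhal. Classical approximation schemes for the ground-state energy of quantum and classical Ising spin Hamiltonians on planar graphs. {\em Quantum Inf. Comput.} 9 (2009), 701--720.

\bibitem{Bar} F. Barahona. On the computational complexity of Ising spin glass models. {\em J. Phys. A} 15 (1982), 3241--3253.

\bibitem{BMRU} I. Bieche, R. Maynard, R. Rammal and J.P. Uhry. On the ground states of the frustration model of a spin glass by a matching method of graph theory. {\em J. Phys. A} 13 (1980), 2553--2576.

\bibitem{BOV} J. Bri\"et, F.M. de Oliveira Filho and F. Vallentin. Grothendieck inequalities for semidefinite programs with rank constraint. {\em Theory Comput.} 10 (2014), 77--105.

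\bibitem{EA} S.F. Edwards and P.W. Anderson. Theory of spin glasses. {\em J. Phys. F} 5 (1975), 965--974.

\bibitem{ELV} M. E.-Nagy, M. Laurent and A. Varvitsiotis. Forbidden minor characterizations for low-rank optimal solutions to semidefinite programs over the elliptope. {\em J. Combin. Theory Ser. B} 108 (2014), 40--80.

\bibitem{FU} Y. Fukai and K. Uchiyama. Potential kernel for two-dimensional random walk. {\em Ann. Probab.} 24 (1996), 1979--1992.

\bibitem{GJS} M.R. Garey, D.S. Johnson and L. Stockmeyer. Some simplified NP-complete graph problems. {\em Theoret. Comput. Sci.} 1 (1976), 237--267.

\bibitem{IP} R. Impagliazzo and R. Paturi. On the complexity of $k$-SAT. {\em J. Comput. System Sci.} 62 (2001), 367--375.

\bibitem{KPTWY} J. Kallaugher, O. Parekh, K. Thompson, Y. Wang and J. Yirka. Complexity classification of product state problems for local Hamiltonians. arXiv:2401.06725, 2024.

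\bibitem{KS} G. Kozma and E. Schreiber. An asymptotic expansion for the discrete harmonic potential. {\em Electron. J. Probab.} 9 (2004), 1--17.

\bibitem{PS} G.N. Parker and W.M. Saslow. Defect interactions and canting in ferromagnets. {\em Phys. Rev. B} 38 (1988), 11718.

\bibitem{Pid} S. Piddock. Quantum Max-Cut is NP hard to approximate. arXiv:2510.07995, 2025.

\bibitem{Spi} F. Spitzer. {\em Principles of Random Walk}, second edition. Springer, 1976.

\bibitem{VKHJ} J. Vannimenus, S. Kirkpatrick, F.D.M. Haldane and C. Jayaprakash. Ground-state morphology of random frustrated XY systems. {\em Phys. Rev. B} 39 (1989), 4634.

\bibitem{Vil} J. Villain. Insulating spin glasses. {\em Z. Phys. B} 33 (1979), 31--42.

\bibitem{W07} M. Weigel. Genetic embedded matching approach to ground states in continuous-spin systems. {\em Phys. Rev. E} 76 (2007), 066706. arXiv:0706.4408.

\bibitem{WG06} M. Weigel and M.J.P. Gingras. Ground states and defect energies of the two-dimensional XY spin glass from a quasiexact algorithm. {\em Phys. Rev. Lett.} 96 (2006), 097206.

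\bibitem{WG08} M. Weigel and M.J.P. Gingras. Zero-temperature phase of the XY spin glass in two dimensions: genetic embedded matching heuristic. {\em Phys. Rev. B} 77 (2008), 104437. arXiv:0706.0227.

\end{thebibliography}

\end{document}
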